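\documentclass[12pt,twoside,reqno]{amsproc}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notat}{Notation}
\numberwithin{equation}{section}

\newcommand{\conv}{\operatorname{conv}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Inj}{\operatorname{Inj}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\gl}{\lambda}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\pma}{\prec_{ma}}

\begin{document}

\title[Multiaffine majorization and normal matrices]
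{Multiaffine majorization for normal matrices and a hierarchy of
de Bruijn--Springer inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 15A29; Secondary: 30C15, 15A42}

\begin{abstract}
We strengthen Malamud's interlacing theorem for normal matrices. If
$\gl$ is the spectrum of a normal matrix of order $n$ and $\mu$ that
of a principal submatrix of order $n-1$, then a single random
rearrangement of $\gl$ reproduces, in the mean, every multiaffine
polynomial of $\mu$, symmetric or not. This property characterizes
such pairs. As a consequence, the de Bruijn--Springer inequality
holds for convex functions of arbitrary multiaffine polynomials of the
critical points, which gives the hierarchy of inertia laws proposed by
Borcea. The natural weighted extension to submatrices of order $m$ is
proved for $m\le2$ and disproved for $3\le m\le n-3$. We also answer,
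in the negative, Malamud's question on the sufficiency of his
conditions in higher codimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a normal $n\times n$ matrix with eigenvalues
$\gl=(\gl_1,\dots,\gl_n)$, and let $\mu=(\mu_1,\dots,\mu_m)$ be the
eigenvalues of its leading principal submatrix $A_m$ of order $m$. For
selfadjoint $A$ the possible pairs $(\gl,\mu)$ are described by the
Cauchy interlacing inequalities \cite{FanPall}. Malamud
\cite[\S3.4]{Mal} found a substitute for interlacing in the normal
case:
\begin{equation}\label{mal}
C_k(\mu-\alpha)\prec_{uds}C_k(\gl-\alpha),\qquad
\alpha\in\C,\quad 1\le k\le m .
\end{equation}
Here $C_k(y)$ lists the products of $k$ entries of $y$ with distinct
indices, and $x\prec_{uds}y$ means that $x$ is an initial part of $Sy$,
where $S=(|w_{ij}|^2)$ for a unitary matrix $(w_{ij})$. He showed that
\eqref{mal} is always necessary, and that it is sufficient when
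$m=n-1$.

In \eqref{mal} every $k$ has its own doubly stochastic matrix, which
acts on $k$-element sets of indices. Thus these relations control only
symmetric functions of $k$ eigenvalues. One would like to obtain all
the matrices by averaging over permutations of the eigenvalues
themselves. The exterior algebra behind \eqref{mal} does not provide
this: Drury \cite{Drury} showed that the squared moduli of the minors
of a unitary matrix need not come from a random permutation.

Our first main result, Theorem \ref{main}, says that one random
permutation nevertheless suffices. \emph{Two sequences $\gl\in\C^n$
and $\mu\in\C^{n-1}$ are the spectra of a normal matrix $A$ and of
$A_{n-1}$ if and only if there is a random permutation $\pi$ of
$\{1,\dots,n\}$ such that}
\begin{equation}\label{intro}
\prod_{j=1}^{n-1}(x_j-\mu_j)=\E\prod_{j=1}^{n-1}(x_j-\gl_{\pi(j)})
\qquad\text{for all }x_1,\dots,x_{n-1}\in\C .
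\end{equation}
On the diagonal $x_1=\dots=x_{n-1}$ this is Malamud's criterion.
The point is that the $x_j$ are independent variables.

Our second topic is the location of the critical points $\mu_j$ of a
polynomial with zeros $\gl_i$. Malamud \cite{Mal} and Pereira
\cite{Per} proved the conjecture of de Bruijn and Springer \cite{dBS}
that the mean of a convex function over the $\mu_j$ is at most its
mean over the $\gl_i$. Malamud did the same for products of $k$ roots.
Borcea \cite{Bor} extended this to unequal charges and to all
elementary symmetric functions of $k$ roots. He then conjectured a
hierarchy of ``inertia laws'' which also contains nonsymmetric
expressions, such as the mutual distances $|\mu_i-\mu_j|$ considered
by Rahman and Schmeisser \cite[Remark 2.3.9]{RS}. Recent work
\cite{TZ,Zhang} has determined the best constants for the power sums
$\sum|\mu_j|^s$, but we know of no progress on the hierarchy.

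From \eqref{intro} we deduce (Theorem \ref{hier}, Corollary
\ref{deriv}) that
\begin{equation}\label{intro2}
\sum f\bigl(P(\mu_{j_1},\dots,\mu_{j_k})\bigr)\le\frac{n-k}{n}
\sum f\bigl(P(\gl_{i_1},\dots,\gl_{i_k})\bigr)
\end{equation}
for every convex $f$ and every polynomial $P$ of degree at most one in
each variable. Both sums run over ordered $k$-tuples of distinct
indices. The inequalities of Malamud, Pereira and Borcea correspond to
symmetric $P$.

It is natural to ask for the same theorem for every $m$, with the set
$\{\pi(1),\dots,\pi(m)\}$ distributed according to the Cauchy--Binet
weights. We prove this for $m\le2$ and show that it is false whenever
$3\le m\le n-3$ (Theorem \ref{codim}). The remaining case $m=n-2\ge3$
is left open. Finally, Malamud asked whether \eqref{mal} is sufficient
for $m<n-1$ \cite[Final remarks]{Mal}. Proposition \ref{insuff} shows
that it is not, for any $2\le m\le n-2$. For other work on the
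eigenvalues of $A_2$ see \cite{DRW}.

The paper is organized as follows. Section 2 introduces multiaffine
majorization. Section 3 contains the interlacing theorem and the
results on smaller submatrices. Section 4 gives the applications to
polynomials.

\section{Multiaffine majorization}

{\bf 2.1. The definition.}

\begin{notat}
We write $[n]=\{1,\dots,n\}$ and denote by $\Inj(m,n)$ the set of
injections $[m]\to[n]$. For $\gl\in\C^n$ and $\pi\in\Inj(m,n)$ put
$\gl_\pi=(\gl_{\pi(1)},\dots,\gl_{\pi(m)})$. A polynomial
$P\in\C[y_1,\dots,y_m]$ is \emph{multiaffine} if it has degree at most
one in each variable. Spectra and zeros are listed with
multiplicities, in any order.
\end{notat}

\begin{dfn}
Let $\mu\in\C^m$, $\gl\in\C^n$, $m\le n$. We write $\mu\pma\gl$ if
there is a random element $\pi$ of $\Inj(m,n)$ such that
\begin{equation}\label{ma}
P(\mu)=\E\,P(\gl_\pi)\qquad\text{for every multiaffine }P .
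\end{equation}
Such a $\pi$ is called a \emph{coupling} of $\mu$ with $\gl$.
\end{dfn}

It is enough to check \eqref{ma} on the monomials $\prod_{j\in J}y_j$,
$J\subset[m]$. So for $m=n-1$ it is the same as \eqref{intro}. The
relation $\pma$ does not depend on the order of the entries, and it is
preserved when entries of $\mu$ are deleted. It is transitive, because
independent couplings can be composed.

\begin{prop}\label{dual}
The relation $\mu\pma\gl$ holds if and only if
\begin{equation}\label{sep}
\Re P(\mu)\le\max_{\pi\in\Inj(m,n)}\Re P(\gl_\pi)
\qquad\text{for every multiaffine }P .
\end{equation}
\end{prop}

\begin{proof}
Let $\Theta(y)=(\prod_{j\in J}y_j)_{J\subset[m]}\in\C^{2^m}$. Then
$\mu\pma\gl$ means that $\Theta(\mu)$ lies in the convex hull of the
points $\Theta(\gl_\pi)$. The real linear functionals of $\Theta(y)$
are exactly the functions $\Re P(y)$ with $P$ multiaffine. Apply the
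separation theorem.
\end{proof}

{\bf 2.2. Comparison with doubly stochastic majorization.}

Let $\pi$ be a coupling of $\mu$ with $\gl$, extended in any way to a
permutation of $[n]$. For $k$-element sets $I,J\subset[n]$ put
$s_{JI}=\Prob(\pi(J)=I)$. This matrix is doubly stochastic, and
\eqref{ma} gives
$$
\prod_{j\in J}(\mu_j-\alpha)=\sum_Is_{JI}\prod_{i\in I}(\gl_i-\alpha),
\qquad J\subset[m],\ \alpha\in\C .
$$
Thus one coupling yields the doubly stochastic form of all the
relations \eqref{mal}. We do not claim that these particular matrices
are unitary stochastic.

\section{Inverse problem and interlacing theorem}

{\bf 3.1. The characteristic polynomial of a submatrix.}

Write $A=U\Lambda U^*$, where $U=(u_{ij})$ is unitary and
$\Lambda=\diag(\gl_1,\dots,\gl_n)$. Let $V$ consist of the first $m$
rows of $U$, so that $A_m=V\Lambda V^*$. For an $m$-element set
$I\subset[n]$, let $V_I$ be the submatrix formed by the columns in
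$I$. The Cauchy--Binet formula gives
\begin{equation}\label{CB}
\det(z-A_m)=\sum_{|I|=m}t_I\prod_{i\in I}(z-\gl_i),\qquad
t_I:=|\det V_I|^2,\quad\sum_It_I=1 .
\end{equation}
If $m=n-1$, then $t_{[n]\setminus\{i\}}=|u_{ni}|^2$ by the cofactor
formula for $U^{-1}=U^*$. Put
$$
p(z)=\prod_{i=1}^n(z-\gl_i),\qquad p_i(z)=\frac{p(z)}{z-\gl_i},\qquad
q_c=\sum_{i=1}^nc_ip_i ,
$$
where $c$ runs over the simplex
$\Sigma=\{c\in\R^n:c_i\ge0,\ \sum c_i=1\}$. Every unit vector is the
last row of a unitary matrix. So we recover the following criterion of
\cite[\S3.1]{Mal}.

\begin{lemma}\label{crit}
There is a normal matrix $A$ with $\sigma(A)=\gl$ and
$\sigma(A_{n-1})=\mu$ if and only if $\prod_j(z-\mu_j)=q_c(z)$ for some
$c\in\Sigma$.
\end{lemma}

{\bf 3.2. The motion of the zeros.}

In this subsection $n\ge2$, the $\gl_i$ are distinct, and all $c_i>0$.
Let $y=(y_1,\dots,y_{n-1})$ be the zeros of $q_c$. Since
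$q_c(\gl_i)=c_ip_i(\gl_i)\ne0$, no $y_j$ is a zero of $p$. We move $c$
along the line through the $i$-th vertex of $\Sigma$, that is, we
consider
\begin{equation}\label{line}
q^i_s=(1-s)q_c+sp_i .
\end{equation}
For small real $s$ of either sign, $q^i_s=q_{c'}$ with $c'\in\Sigma$.

Suppose first that the $y_j$ are distinct. Then the zeros
$y^i(s)=(y^i_j(s))_j$ of $q^i_s$, with $y^i(0)=y$, are analytic near
$s=0$. For a smooth function $F$ on $\C^{n-1}$ set
$$
LF=\sum_{i=1}^nc_i\,\frac{d^2}{ds^2}F(y^i(s))\Big|_{s=0}.
$$

\begin{lemma}\label{harm}
If the $y_j$ are distinct, then $LP=0$ for every multiaffine $P$, and
$L\sum_j|y_j|^2>0$.
\end{lemma}

\begin{proof}
Let $d_{ij}$ be the derivative of $y^i_j(s)$ at $s=0$. Differentiating
the identity $q^i_s(y^i_j(s))=0$ gives
$$
d_{ij}=-\frac{p_i(y_j)}{q_c'(y_j)}
=-\frac{p(y_j)}{q_c'(y_j)}\cdot\frac1{y_j-\gl_i}\ne0 .
$$
The function $R=q_c/p=\sum_ic_i/(z-\gl_i)$ vanishes at every $y_j$.
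Hence, for $j\ne k$,
$$
\sum_i\frac{c_i}{(y_j-\gl_i)(y_k-\gl_i)}
=\frac{R(y_j)-R(y_k)}{y_k-y_j}=0 ,
$$
and therefore
\begin{equation}\label{orth}
\sum_ic_i\,d_{ij}d_{ik}=0,\qquad j\ne k .
\end{equation}
If $P$ is multiaffine, then $\partial_j^2P=0$. The chain rule and
\eqref{orth} now give
\begin{equation}\label{chain}
LP=\sum_j\partial_jP(y)\,Ly_j .
\end{equation}
Apply this to $P=\prod_j(z-y_j)$ with $z$ fixed. Here
$P(y^i(s))=q^i_s(z)$ is affine in $s$, so $LP=0$. Thus
$\sum_j(Ly_j)\prod_{k\ne j}(z-y_k)=0$ for all $z$, and the choice
$z=y_j$ shows that $Ly_j=0$. By \eqref{chain}, $LP=0$ for every
multiaffine $P$. Finally,
$$
L|y_j|^2=2\Re(\bar y_jLy_j)+2\sum_ic_i|d_{ij}|^2>0 .\qedhere
$$
\end{proof}

\begin{remark}
As an operator in the variable $c$, $L$ is, up to a factor, the
generator of the Wright--Fisher diffusion \cite[Chapter 10]{EK}. For
real $\gl_i$, identity \eqref{orth} is the classical orthogonality of
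Jacobi's elliptic coordinates on the sphere. Informally, the lemma says
that the products $\prod_{j\in J}y_j$ are martingales, and the coupling
records where the zeros end up when $c$ reaches a vertex. We use a
maximum principle instead of the diffusion, because it also handles
collisions of zeros.
\end{remark}

Let $Y$ be the set of all pairs $(c,y)\in\Sigma\times\C^{n-1}$ with
$q_c(z)=\prod_j(z-y_j)$. It is compact and invariant under permutations
of the $y_j$.

\begin{lemma}\label{maxpr}
Let the $\gl_i$ be distinct, let $P$ be multiaffine, and let
$\varepsilon>0$. If the function
$$
\Psi(y)=\Re P(y)+\varepsilon\sum_j|y_j|^2
$$
attains its maximum over $Y$ at $(c,y)$, then $c_i=0$ for some $i$.
\end{lemma}

\begin{proof}
Assume that all $c_i>0$. If the $y_j$ are distinct, then every function
$\Psi(y^i(s))$ has a local maximum at $s=0$. So $L\Psi\le0$, contrary
to Lemma \ref{harm}.

It remains to exclude multiple zeros. Let $w_1,\dots,w_l$ be the
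distinct zeros of $q_c$, put $J_\nu=\{j:y_j=w_\nu\}$, and suppose that
$|J_1|\ge2$. For small $s$ the polynomial $q^1_s$ has exactly $|J_\nu|$
zeros near $w_\nu$. Denote them, in any order, by $y_j(s)$,
$j\in J_\nu$. Their power sums are contour integrals of
$z^r(q^1_s)'/q^1_s$ around $w_\nu$. Hence every symmetric polynomial of
these zeros is analytic in $s$. In particular, so is their arithmetic
mean $b_\nu(s)$.

Let $\widetilde P$ be the average of $P$ over the permutations of the
variables that preserve each $J_\nu$. It is symmetric in each group, so
$\widetilde P(y(s))$ is analytic in $s$. The average of $\Psi$ over the
same permutations of $y(s)$ equals $h(s)+\varepsilon D(s)$, where
\begin{align*}
h(s)&=\Re\widetilde P(y(s))+\varepsilon\sum_\nu|J_\nu|\,|b_\nu(s)|^2,\\
D(s)&=\sum_\nu\sum_{j\in J_\nu}|y_j(s)-b_\nu(s)|^2 .
\end{align*}
We have $h(0)=\Psi(y)$. By maximality,
$$
h(s)+\varepsilon D(s)\le h(0)
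$$
for all small real $s$. Since $D\ge0$ and $h$ is smooth, $h'(0)=0$, and
then $D(s)=O(s^2)$. Also $b_1(s)-w_1=O(|s|)$. Consequently
$y_j(s)-w_1=O(|s|)$ for all $j\in J_1$, and
$$
q^1_s(w_1)=\prod_j(w_1-y_j(s))=O(s^2).
$$
But \eqref{line} gives $q^1_s(w_1)=sp_1(w_1)$ with $p_1(w_1)\ne0$.
This is a contradiction.
\end{proof}

{\bf 3.3. The interlacing theorem.}

\begin{theorem}\label{main}
Let $\gl\in\C^n$ and $\mu\in\C^{n-1}$. A normal matrix $A$ with
$\sigma(A)=\gl$ and $\sigma(A_{n-1})=\mu$ exists if and only if
$\mu\pma\gl$.

More precisely, let $c\in\Sigma$. Then $\prod_j(z-\mu_j)=q_c(z)$ if and
only if there is a coupling $\pi$ of $\mu$ with $\gl$ whose range omits
$i$ with probability $c_i$, for each $i\in[n]$.
\end{theorem}

\begin{proof}
By Lemma \ref{crit} it is enough to prove the second statement.

a) {\bf Sufficiency.} If $\pi$ is any coupling, then \eqref{ma} with
$P=\prod_j(z-y_j)$ reads
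\begin{equation}\label{omit}
\prod_j(z-\mu_j)=\sum_i\Prob(\pi\text{ omits }i)\,p_i(z).
\end{equation}

b) {\bf Necessity.} Let first the $\gl_i$ be distinct. We show by
induction on $n$ that $\mu\pma\gl$ whenever $(c,\mu)\in Y$. For $n=1$
there is nothing to prove. Let $n\ge2$, fix a multiaffine $P$, and let
$M$ be the right-hand side of \eqref{sep}. For $\varepsilon>0$ let
$(c^0,y^0)$ maximize $\Psi$ over $Y$.

By Lemma \ref{maxpr}, $c^0_i=0$ for some $i$. Then
$q_{c^0}=(z-\gl_i)\tilde q$, where $\tilde q$ is a polynomial of the
same kind for the $n-1$ points $\gl_r$, $r\ne i$. So $y^0_j=\gl_i$ for
some $j$, and the other entries of $y^0$ are the zeros of $\tilde q$.
The polynomial obtained from $P$ by setting $y_j=\gl_i$ is multiaffine
in the other variables. The induction hypothesis applied to it gives
$\Re P(y^0)\le M$. Hence
$$
\Re P(\mu)\le\Psi(\mu)\le\Psi(y^0)\le
M+\varepsilon\max_Y\sum_j|y_j|^2 .
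$$
Letting $\varepsilon\to0$ we get \eqref{sep}, and $\mu\pma\gl$ by
Proposition \ref{dual}. The polynomials $p_i$ are linearly independent,
so \eqref{omit} shows that the coupling omits $i$ with probability
$c_i$.

For arbitrary $\gl$, keep $c$ fixed and approximate $\gl$ by sequences
with distinct entries. The zeros of the corresponding polynomials $q_c$
can be ordered so that they converge to $\mu$. The laws of the
couplings are probability vectors on the finite set $\Inj(n-1,n)$. Any
limit point of these laws has the required properties.
\end{proof}

\begin{cor}\label{kry}
Let $T$ be the compression of a normal matrix $A$ to a proper subspace
$\mathcal V$. Then $\sigma(T)\pma\sigma(A)$ in each of the following
cases:

a) $\dim(\mathcal V+A\mathcal V)\le\dim\mathcal V+1$, as for a Krylov
subspace;

b) $A$ is selfadjoint.
\end{cor}

\begin{proof}
a) Choose a unit vector $e\perp\mathcal V$ with
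$A\mathcal V\subset\mathcal V+\C e$. The compression $B$ of $A$ to
$e^\perp$ leaves $\mathcal V$ invariant and coincides with $T$ there.
So $\sigma(T)$ is a part of $\sigma(B)$, and $\sigma(B)\pma\sigma(A)$.

b) Lower the dimension by one at a time and use transitivity.
\end{proof}

{\bf 3.4. Submatrices of higher codimension.}

Formula \eqref{CB} suggests what Theorem \ref{main} should be for
general $m$:

\smallskip
\noindent$(W_{m,n})$ \emph{For every $\gl\in\C^n$ and every $m\times n$
matrix $V$ with orthonormal rows there is a coupling $\pi$ of
$\sigma(V\Lambda V^*)$ with $\gl$ such that $\Prob(\pi([m])=I)=t_I$ for
all $I$.}
\smallskip

\begin{theorem}\label{codim}
Let $1\le m<n$.

a) $(W_{m,n})$ is true if $m\le2$ or $m=n-1$.

b) $(W_{m,n})$ is false if $3\le m\le n-3$.
\end{theorem}

\begin{proof}[Proof of a)]
The case $m=n-1$ is Theorem \ref{main}, and the case $m=1$ is
\eqref{CB}. Let $m=2$. Multiplying $V$ on the left by a unitary matrix
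changes neither the spectrum nor the $t_I$. By Schur's theorem we may
therefore assume that $V\Lambda V^*$ is triangular. If $u,v$ are the
rows of $V$, then $\mu_1=\sum|u_a|^2\gl_a$ and
$\mu_2=\sum|v_a|^2\gl_a$.

By \eqref{CB}, every random injection whose range has the law $(t_I)$
satisfies \eqref{ma} for $y_1+y_2$ and $y_1y_2$. It remains to order
the pairs so that \eqref{ma} holds for $y_1-y_2$. The attainable values
of $\E(\gl_{\pi(1)}-\gl_{\pi(2)})$ form the convex set
$$
\Bigl\{\sum_{a<b}t_{\{a,b\}}\theta_{ab}(\gl_a-\gl_b):\
-1\le\theta_{ab}\le1\Bigr\}.
$$
By the separation theorem, this set contains $\mu_1-\mu_2$ provided
that
$$
\sum_ax_a(|u_a|^2-|v_a|^2)\le\sum_{a<b}t_{\{a,b\}}|x_a-x_b|
\qquad\text{for all }x\in\R^n .
$$
Both sides are unchanged when a constant is added to $x$, and both are
integrals over the level sets $\{a:x_a>r\}$. So it suffices to consider
the indicator of a set $E$. Put $\xi=\sum_E|u_a|^2$,
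$\eta=\sum_E|v_a|^2$ and $\gamma=\sum_Eu_a\bar v_a$. Since $u\perp v$,
the right-hand side equals
$$
\sum_{a\in E,\,b\notin E}|u_av_b-u_bv_a|^2
=\xi(1-\eta)+\eta(1-\xi)+2|\gamma|^2 .
$$
This is at least $\xi(1-\eta)-\eta(1-\xi)=\xi-\eta$, which is the
left-hand side.
\end{proof}

The last step is closely related to Lyons' stochastic domination
theorem for determinantal measures; see \cite{Lyons}.

\begin{proof}[Proof of b)]
Let first $m=3$, $n=6$. We index the rows of $V$ and the variables by
$j\in\Z_3$. We index the columns by pairs $(k,s)$, where $k\in\Z_3$ is
called the \emph{group} and $s\in\{1,-2\}$.

\emph{Step 1: the matrix.} Put $\zeta=e^{\pi\ii/3}$, $\omega=\zeta^2$
and $\tau=3\sqrt3-\ii$. For small $\delta>0$ let
$$
\gl_{k,s}=\zeta\omega^k(1+\delta\tau s).
$$
Define orthonormal vectors $u,v$ by
$$
(u(1),u(-2))=(2,1)/\sqrt5,\qquad(v(1),v(-2))=(-1,2)/\sqrt5 .
$$
The $j$-th row of $V$ is $u/\sqrt2$ on group $j$, $v/\sqrt2$ on group
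$j-1$, and zero on group $j+1$. These rows are orthonormal. Put
$$
s_u=\sum_ss\,u(s)^2=\tfrac25,\qquad s_v=\sum_ss\,v(s)^2=-\tfrac75 .
$$
The off-diagonal entries of $T=V\Lambda V^*$ are $O(\delta)$, and its
diagonal entries tend to the distinct numbers $\omega^j/2$. Hence its
eigenvalues are $\mu_j=T_{jj}+O(\delta^2)$, that is,
\begin{equation}\label{muj}
\omega^{-j}\mu_j=\tfrac12\zeta(1+\delta\tau s_u)
+\tfrac12\bar\zeta(1+\delta\tau s_v)+O(\delta^2).
\end{equation}

\emph{Step 2: the test polynomial.} Let
$\beta=\bar\tau/\tau=(13+3\sqrt3\,\ii)/14$. With $e_1,e_2$ the
elementary symmetric functions of three variables, put
$$
Q=\beta e_1+(1-\beta)e_2,\qquad
P(y_0,y_1,y_2)=Q(y_0,\omega^{-1}y_1,\omega^{-2}y_2).
$$
Let $H_I$ be the maximum of $\Re P$ over the six orderings of the
eigenvalues indexed by $I$. Then $(W_{3,6})$ would imply
\begin{equation}\label{test}
\Re P(\mu)\le\sum_It_IH_I .
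\end{equation}
Substituting $\gl_{k,s}$ for $y_j$ makes the $j$-th argument of $Q$
equal to $\eta_j(1+\delta\tau s)$, where $\eta_j=\zeta,\bar\zeta,-1$
for $k=j,\,j-1,\,j+1$ respectively. The values of $Q$ at $\delta=0$ are
listed below. The last column refers to the triple with $\zeta$ and
$\bar\zeta$ interchanged, $\beta$ being unchanged.
$$
\begin{array}{c|c|c|c}
\eta&Q(\eta)&14\Re Q(\eta)&14\Re Q(\bar\eta)\\ \hline
(\zeta,\zeta,\zeta)&3\zeta^2+3\beta&18&18\\
(\zeta,\zeta,\bar\zeta)&1+\zeta&21&21\\
(\zeta,\bar\zeta,-1)&0&0&0\\
(\zeta,\zeta,-1)&-1-\zeta+3\beta\zeta&-15&12\\
(\zeta,-1,-1)&1-2\zeta+3\beta\zeta^2&-33&-6\\
(-1,-1,-1)&3-6\beta&-36&-36
\end{array}
$$
Call an ordering \emph{admissible} if no $\eta_j$ equals $-1$. The
table shows that, for small $\delta$, every admissible ordering gives a
larger value of $\Re P$ than every other ordering.

Let $\eta\in\{\zeta,\bar\zeta\}^3$ have exactly $r$ entries $\zeta$.
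Let $\rho$ be the number of entries $\zeta$ among the two entries
$\eta_k,\eta_l$ other than $\eta_j$. Then
$$
\tau\,\partial_jQ(\eta)=3\sqrt3+\ii-2\ii(\eta_k+\eta_l)
=(2\rho+1)\sqrt3-\ii .
$$
After multiplication by $\zeta$ the real part is $(\rho+1)\sqrt3$, and
after multiplication by $\bar\zeta$ it is $\rho\sqrt3$. In both cases
$\Re(\eta_j\tau\,\partial_jQ(\eta))=r\sqrt3$. So for real
$s_0,s_1,s_2$,
\begin{equation}\label{expand}
\Re Q\bigl((\eta_j(1+\delta\tau s_j))_j\bigr)
=\kappa_r+r\sqrt3\,\delta\,(s_0+s_1+s_2)+O(\delta^2),
\end{equation}
where $\kappa_0=\kappa_3=9/7$ and $\kappa_1=\kappa_2=3/2$.

\emph{Step 3: the two sides of \eqref{test}.} Since $Q$ is multiaffine,
\eqref{muj} and \eqref{expand} give
\begin{equation}\label{lhs}
\Re P(\mu)=\frac18\sum_{r=0}^3\binom3r
\Bigl[\kappa_r+r\sqrt3\,\delta\,\bigl(rs_u+(3-r)s_v\bigr)\Bigr]
+O(\delta^2).
\end{equation}
There are three kinds of sets $I$.

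If $I$ consists of the whole group $k$ and the point $(k+2,s)$, then
$t_I=u(s)^2/8$. Both admissible orderings have $r=2$, so
$H_I=\kappa_2+2\sqrt3\,\delta(s-1)+O(\delta^2)$. As
$s_u-1=2s_u+s_v$, these sets together contribute the term $r=2$ of
\eqref{lhs}, up to $O(\delta^2)$.

If $I$ consists of the whole group $k$ and the point $(k+1,s)$, then
$t_I=v(s)^2/8$ and $r=1$. As $s_v-1=s_u+2s_v$, these sets contribute
the term $r=1$ in the same way.

If $I=\{(0,s_0),(1,s_1),(2,s_2)\}$, then
$$
t_I=\tfrac18\bigl(u(s_0)u(s_1)u(s_2)+v(s_0)v(s_1)v(s_2)\bigr)^2 ,
$$
and these weights add up to $1/4$. The two admissible orderings have
$r=3$ and $r=0$, so
$$
H_I=\tfrac97+3\sqrt3\,\delta\max(s_0+s_1+s_2,\,0)+O(\delta^2).
$$
The sum $s_0+s_1+s_2$ is positive only for $s_0=s_1=s_2=1$. In that
case it equals $3$, and $t_I=\frac18\cdot\frac{49}{125}$.

Comparing with the terms $r=0$ and $r=3$ of \eqref{lhs}, we obtain
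\begin{align*}
\Re P(\mu)-\sum_It_IH_I
&=\frac{3\sqrt3\,\delta}8\Bigl(3\cdot\frac25-3\cdot\frac{49}{125}\Bigr)
+O(\delta^2)\\
&=\frac{9\sqrt3}{1000}\,\delta+O(\delta^2).
\end{align*}
So \eqref{test} fails for small $\delta>0$.

\emph{Step 4: general $m$ and $n$.} Replace $V$ by $V\oplus I_{m-3}$,
with new real eigenvalues $a_1>\dots>a_{m-3}>\max\Re\gl_{k,s}$. Then
append $n-m-3$ zero columns with arbitrary eigenvalues. A coupling as
in $(W_{m,n})$ almost surely avoids the zero columns. The entry $a_1$
of $\mu$ is a mean of eigenvalues, and $a_1$ has the largest real part
among those available. So this entry is almost surely matched with the
eigenvalue $a_1$. The same then holds for $a_2$, and so on. The
remaining three entries give a coupling for the $3\times6$ example,
which is impossible.
\end{proof}

\begin{remark}
The obstruction is the cross term in the weights of the third kind.
The vector $u\otimes u\otimes u+v\otimes v\otimes v$ that produces it
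is the Greenberger--Horne--Zeilinger state \cite{GHZ}.
\end{remark}

We turn to the converse direction. For $m=1$ and $m=n-1$ the relations
\eqref{mal} characterize the spectra of $A_m$. In all other cases they
do not, even when combined with $\pma$.

\begin{prop}\label{insuff}
Let $2\le m\le n-2$, and let
$$
\gl=(-2,1,4,\dots,4)\in\C^n,\qquad\mu=(0,0,4,\dots,4)\in\C^m .
$$
Then $\mu\pma\gl$, and \eqref{mal} holds with matrices independent of
$\alpha$. However, no normal matrix $A$ has $\sigma(A)=\gl$ and
$\sigma(A_m)=\mu$.
\end{prop}

\begin{proof}
Such an $A$ would be selfadjoint. By the Cauchy inequalities, the
second smallest eigenvalue of $A_m$ would be at least $1$, whereas it
is $0$.

Match $\mu_j$ with $\gl_{j+2}$ for $j\ge3$. Match $(\mu_1,\mu_2)$ with
$(\gl_1,\gl_2)$ with probability $8/9$, and with $(\gl_3,\gl_4)$ with
probability $1/9$, in either case in a uniformly random order. This is
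a coupling, because
\begin{equation}\label{sq}
z^2=\tfrac89(z+2)(z-1)+\tfrac19(z-4)^2 .
\end{equation}

To prove \eqref{mal}, we need orthonormal vectors $w_J$, one for each
$k$-element set $J\subset[m]$, with coordinates indexed by the
$k$-element sets $I\subset[n]$, such that
$$
\sum_I|w_J(I)|^2\prod_{i\in I}(\gl_i-\alpha)
=\prod_{j\in J}(\mu_j-\alpha).
$$
They can then be completed to a unitary matrix. Put $J_0=J\cap\{1,2\}$
and $K=\{j+2:j\in J,\ j\ge3\}$. We let $w_J$ be supported on the sets
$I_0\cup K$ with $I_0\subset[4]$ and $|I_0|=|J_0|$, and define it as
follows.

If $J_0$ is empty, its only coordinate is $1$. If $J_0=\{1\}$ or
$\{2\}$, its coordinates at $I_0=\{1\},\dots,\{4\}$ are
$(1/\sqrt2,\pm1/\sqrt3,\pm1/\sqrt6,0)$, with the upper signs for
$\{1\}$ and the lower signs for $\{2\}$. If $J_0=\{1,2\}$, its
coordinates at $I_0=\{1,2\}$ and $\{3,4\}$ are $\sqrt8/3$ and $1/3$.

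These vectors are orthonormal. The required identity follows from
$-\frac22+\frac13+\frac46=0$ and from \eqref{sq}.
\end{proof}

\section{Zeros of a polynomial and of its derivatives}

{\bf 4.1. A generalization of the de Bruijn--Springer inequality.}

If the $\gl_i$ are distinct and all $c_i>0$, the zeros of $q_c$ are the
equilibrium points of the charges $c_i$ placed at the $\gl_i$. For
$c_i=1/n$ we have $q_c=p'/n$.

\begin{theorem}\label{hier}
Let $\gl\in\C^n$, $c\in\Sigma$, and let $\mu$ be the zeros of $q_c$.
Let $1\le k\le n-1$, let $P=(P_1,\dots,P_r)$ be multiaffine polynomials
in $k$ variables, and let $f:\C^r\to\R$ be convex. Then
\begin{equation}\label{hi}
\sum_{\phi\in\Inj(k,n-1)}f(P(\mu_\phi))\le
\sum_{\psi\in\Inj(k,n)}\Bigl(1-\sum_{l=1}^kc_{\psi(l)}\Bigr)
f(P(\gl_\psi)).
\end{equation}
Equality holds if $f$ is affine.
\end{theorem}

\begin{proof}
Let $\pi$ be the coupling of Theorem \ref{main}. Since $\phi$ is
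injective, the components of $P(y_\phi)$ are multiaffine in $y$. So
$P(\mu_\phi)=\E P(\gl_{\pi\circ\phi})$, and Jensen's inequality gives
$f(P(\mu_\phi))\le\E f(P(\gl_{\pi\circ\phi}))$, with equality for
affine $f$. Now sum over $\phi$. A given $\psi$ equals $\pi\circ\phi$
for exactly one $\phi$ if the index omitted by $\pi$ is not in the
range of $\psi$, and for no $\phi$ otherwise. The first event has
probability $1-\sum_lc_{\psi(l)}$.
\end{proof}

\begin{cor}\label{deriv}
Let $p$ have degree $n$ and zeros $\gl$. Let $\mu$ be the zeros of
$p^{(d)}$, where $1\le d\le n-k$. Then, for $P$ and $f$ as above,
$$
\frac1{\binom{n-d}k}\sum_{\phi\in\Inj(k,n-d)}f(P(\mu_\phi))\le
\frac1{\binom nk}\sum_{\psi\in\Inj(k,n)}f(P(\gl_\psi)).
$$
\end{cor}

\begin{proof}
For $d=1$ this is \eqref{hi} with $c_i=1/n$, that is, \eqref{intro2}.
The general case follows by iteration.
\end{proof}

{\bf 4.2. Borcea's inertia laws.}

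Let $e_l$ be the $l$-th elementary symmetric function of $k$ variables.

\begin{cor}\label{borcea}
In the setting of Theorem \ref{hier}, let $1\le l\le k$, let
$t_1,\dots,t_k\in\C$, and let $f:\C\to\R$ be convex. Then
\begin{multline*}
\sum_{\phi\in\Inj(k,n-1)}
f\bigl(e_l(t_1\mu_{\phi(1)},\dots,t_k\mu_{\phi(k)})\bigr)\\
\le\sum_{\psi\in\Inj(k,n)}\Bigl(1-\sum_{j=1}^kc_{\psi(j)}\Bigr)
f\bigl(e_l(t_1\gl_{\psi(1)},\dots,t_k\gl_{\psi(k)})\bigr).
\end{multline*}
\end{cor}

\begin{proof}
The polynomial $e_l(t_1y_1,\dots,t_ky_k)$ is multiaffine.
\end{proof}

\begin{remark}
This is our formulation of the hierarchy conjectured in
\cite[Section 5]{Bor}. Theorem \ref{hier} equally covers any variant in
which the expressions inside $f$ are multiaffine. The case
$t_1=\dots=t_k$ is proved in \cite{Bor}. The case $l=1$, which includes
the inequality for $\sum|\mu_i-\mu_j|^s$, $s\ge1$, from \cite{RS}, can
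also be derived from the Malamud--Pereira theorem, in Borcea's weighted
form, and Birkhoff's theorem. The new content of Theorem \ref{hier}
lies in nonsymmetric polynomials of degree two and higher.
\end{remark}

\begin{example}
Let $\mu$ be the critical points of a polynomial with zeros $\gl$.

a) Take $P=(y_1-y_2)(y_3-y_4)$. For $n\ge5$ and $s\ge1$,
$$
\sum|\mu_a-\mu_b|^s|\mu_c-\mu_d|^s\le\frac{n-4}n
\sum|\gl_a-\gl_b|^s|\gl_c-\gl_d|^s ,
$$
where both sums run over quadruples of distinct indices.

b) By \eqref{intro}, for any points $x_1,\dots,x_{n-1}\in\C$ there is
an injection $\pi\in\Inj(n-1,n)$ with
$$
\prod_{j=1}^{n-1}|x_j-\mu_j|\le\prod_{j=1}^{n-1}|x_j-\gl_{\pi(j)}| .
$$
\end{example}

{\bf Final remarks.}
1) Theorem \ref{codim} decides $(W_{m,n})$ except when $m=n-2\ge3$. We
have neither a proof nor a counterexample in that case.

2) The counterexample in Theorem \ref{codim} uses the prescribed law of
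$\pi([m])$. We do not know whether $\sigma(A_m)\pma\sigma(A)$ holds for
every normal $A$ and every $m$ when this law is left free. Corollary
\ref{kry} gives two cases in which it does.

3) By Proposition \ref{insuff}, a full description of the spectra of
$A_m$ for $2\le m\le n-2$ requires conditions beyond \eqref{mal} and
$\pma$. We do not obtain such a description.

\end{document}
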